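# A short proof of Voisin's theorem on Hodge loci and weakly absolute Hodge classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voisin proved that if the constant part of the variation of Hodge structure along a component of the locus of Hodge classes has type $(k,k)$, then the image of that component in the base is defined over $\overline{\mathbb Q}$, and its conjugates are images of such components. If the constant part is a line, the class is weakly absolute. We give a short proof of both statements. It uses no compactification of the total space, no global invariant cycle theorem, and no comparison of analytic loci under automorphisms of $\mathbb C$. The main idea is to perturb the class before conjugating it.

## 1. The theorem

Let $\pi:\mathcal X\to T$ be a smooth projective family of relative dimension $n$ with a relatively ample line bundle $L$, all defined over $\mathbb Q$. The variety $T$ may be singular or reducible. We give all varieties their reduced structure and identify them with their complex points.

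Let $p:H\to T$ be the vector bundle of primitive de Rham cohomology of degree $2k$, and put $F=F^kH$. Both bundles are defined over $\mathbb Q$. Thus each $\sigma\in\operatorname{Aut}(\mathbb C)$ acts compatibly on $T$, $H$ and $F$. The action is $\sigma$-semilinear on fibres, and it carries irreducible closed subvarieties to irreducible closed subvarieties of the same dimension.

A vector in $H_t$ is *rational* if it lies in
$$V_t=(2\pi i)^kH^{2k}(X_t,\mathbb Q)_{\rm prim}.$$
A *Hodge class* is a rational vector in $F$. A Hodge class $\alpha\in F_t$ is *weakly absolute* if, for every field embedding $\sigma:\mathbb C\to\mathbb C$, we have $\sigma\alpha=\lambda\gamma$ with $\lambda\in\overline{\mathbb Q}$ and $\gamma\in V_{\sigma t}$. It suffices to test automorphisms, since an embedding agrees with an automorphism on the finitely generated field containing the coordinates of $\alpha$.

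Over a contractible neighbourhood $U$ of $t$, parallel transport gives a holomorphic trivialization $H|_U=U\times H_t$. For $v\in F_t$, rational or not, put
$$Z_v=\text{the germ at }v\text{ of }F\cap(U\times\{v\}),\qquad \delta(v)=\dim Z_v .$$
The *locus of Hodge classes* is the analytic space whose points are the Hodge classes and whose germ at $v$ is $Z_v$. By a *component* we mean a reduced irreducible component of this space.

**Theorem** (Voisin [V1, Theorem 0.5 of the preprint, 0.6 in the journal]). *Let $S$ be a component and let $\alpha\in S$. Consider the variation of Hodge structure $p^*V$ on $S$.*

1. *If its only non-zero constant sub-variation is the one spanned by the tautological class, then $\alpha$ is weakly absolute.*
2. *If all its constant sub-variations are of type $(k,k)$, then $p(S)$ is defined over $\overline{\mathbb Q}$, and every Galois conjugate of $p(S)$ equals $p(S')$ for some component $S'$.*

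## 2. Previous work and what is new

The only proof of the full theorem that I know is Voisin's [V1]; see also [V2, Theorem 7.8]. Several related results hold under other hypotheses.

- Saito and Schnell [SS] use spreads to show that components containing a $\overline{\mathbb Q}$-point are defined over $\overline{\mathbb Q}$.
- Klingler, Otwinowska and Urbanik [KOU], and Kreutz [K], treat weakly non-factor special subvarieties using monodromy and Mumford–Tate groups. Their conjugate loci are cut out by Hodge tensors, whereas (2) asks for one class in the original cohomology group.
- Urbanik [U] uses $\ell$-adic cohomology to prove absoluteness under a monodromy hypothesis close to that of (1).

Voisin shrinks $S$, smoothly compactifies the total space of the family over it, and applies Deligne's global invariant cycle theorem [D2]. For (2), she conjugates first and then perturbs $\sigma\alpha$ to a rational class. This requires knowing that $\sigma S$ is locally a component of the analytic set $Z_{\sigma\alpha}$. That set is not a priori algebraic, and $\sigma$ is in general discontinuous, so this step needs a separate argument, for example through formal completions. She then passes from a local equality to a global one by analytic continuation.

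What is new here is the proof, which makes three simplifications.

- **It perturbs first and conjugates afterwards.** The perturbation takes place on $S$, where the dimension of the analytic locus is known by definition. Only algebraic varieties and morphisms are conjugated. One dimension inequality replaces both the comparison of analytic loci and the analytic continuation.
- **It never uses the cohomology of the total space.** The compactification and the global invariant cycle theorem, which rests on mixed Hodge theory, are dropped. We need only two weaker facts about flat sections, (B) and (C) below. The appendix proves (C) by the maximum principle.
- **It does not shrink $S$.** Thus $\alpha$ may be a singular point of $S$. The hypotheses are used on $S$ itself, rather than on an open subset that could carry more flat sections.

From Voisin I keep the choice of a generic rational class by semicontinuity, the counting of conjugates, and the use of the polarization in (1). Conjugating flat sections by means of the algebraic Gauss–Manin connection goes back to Deligne's Principle B [D3], and is also used in [KOU, §3.1].

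## 3. Classical inputs

Over a smooth variety mapping to $T$, the pullback of $H$ carries the algebraic Gauss–Manin connection $\nabla$ [KO]. Its holomorphic solutions are the *flat* sections, those that are locally constant in the trivializations above. Its construction commutes with automorphisms of $\mathbb C$.

We use three results, none of which concerns fields of definition.

**(A) Algebraicity** [CDK, Theorem 1.1]. *There are countably many components. Each is a closed algebraic subvariety of $F$, finite over $T$.*

This is stated in [CDK] for a smooth base. The general case follows by taking images from a resolution of $T$.

**(B) Regularity** [D1, II.5.9 and II.7.9]. *On a smooth complex variety mapping to $T$, every global flat section of the pullback of $H$ is algebraic.*

**(C) Fixed part** [S, Theorem 7.22]. *The Hodge components of such a section are flat.*

Result (A) is also Voisin's starting point, and the conclusion of (2) presupposes that $p(S)$ is algebraic. Results (B) and (C) both follow from the global invariant cycle theorem, so we assume no more than she does. Neither needs that theorem for its proof.

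## 4. Two lemmas

Let $Y\subset F$ be an irreducible closed algebraic subvariety. A *section on $Y$* is a map $w:Y\to H$ with $p\circ w=p$. Let $W(Y)$ be the space of flat sections on $Y$, and let $W(Y)_{\mathbb Q}$ consist of those with rational values. These are the complex and rational invariants of monodromy, so
$$W(Y)=W(Y)_{\mathbb Q}\otimes\mathbb C .$$
The inclusion $\iota_Y:Y\to H$ is the *tautological section*. If $Y$ is a component, then $\iota_Y$ is flat and rational.

**Lemma 1.**

(a) *For $\sigma\in\operatorname{Aut}(\mathbb C)$, the map $w\mapsto w^\sigma=\sigma\circ w\circ\sigma^{-1}$ is a $\sigma$-semilinear bijection $W(Y)\to W(\sigma Y)$. In particular, $\iota_Y$ is flat if and only if $\iota_{\sigma Y}$ is flat.*

(b) *The space $W(Y)_{\mathbb Q}$ defines a constant sub-variation of Hodge structure of $p^*V$ on $Y$.*

*Proof.* For smooth $Y$, the statements follow at once from (B) and (C). To treat singular $Y$, let $Y^\circ$ be its smooth locus.

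A continuous section that is flat on $Y^\circ$ is flat on $Y$. Indeed, each point has small connected neighbourhoods in which $Y^\circ$ is dense and has finitely many connected components. In a flat trivialization, the section takes finitely many values on such a neighbourhood, so it is constant there.

(a) A flat section is holomorphic on $Y$, and is algebraic on $Y^\circ$ by (B). It is therefore algebraic on $Y$: if one of its coordinates is $f/g$ with $f,g\in\mathcal O_{Y,y}$, then faithful flatness gives
$$f\in g\,\mathcal O^{\rm an}_{Y,y}\cap\mathcal O_{Y,y}=g\,\mathcal O_{Y,y}.$$
Thus $W(Y)$ is exactly the space of algebraic sections satisfying $\nabla w=0$ on $Y^\circ$. Conjugation preserves this description.

(b) The Hodge components of $w\in W(Y)$ are continuous on $Y$, and are flat on $Y^\circ$ by (C). Hence they lie in $W(Y)$. ∎

**Lemma 2.** *For $t\in T$ and $d\ge0$, the set $\{v\in F_t:\delta(v)\le d\}$ is Zariski open in $F_t$.*

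*Proof.* Let $R=\mathcal O^{\rm an}_{T,t}$, with maximal ideal $\mathfrak m$. Trivialize $H/F$ near $t$. The image of the constant section $v$ in $H/F$ has coordinates $f_1(v),\dots,f_r(v)\in\mathfrak m$. These depend linearly on $v$, and $p$ identifies $Z_v$ with their zero set.

Suppose $\delta(v_0)\le d$. Choose $x_1,\dots,x_d\in\mathfrak m$ so that the ideal
$$I_v=(f_1(v),\dots,f_r(v),x_1,\dots,x_d)$$
has finite colength $\ell$ when $v=v_0$. The image of $I_v$ in the finite-dimensional space $R/\mathfrak m^{\ell+1}$ is the column space of a matrix whose entries are affine functions of $v$. Hence
$$\dim_{\mathbb C}R/(I_v+\mathfrak m^{\ell+1})\le\ell$$
for all $v$ in a Zariski neighbourhood of $v_0$.

In a local algebra of length at most $\ell$, the $\ell$-th power of the maximal ideal vanishes. For these $v$ we therefore have $\mathfrak m^\ell\subset I_v+\mathfrak m^{\ell+1}$, and Nakayama's lemma gives $\mathfrak m^\ell\subset I_v$. So $d$ equations cut $Z_v$ down to a point, and $\delta(v)\le d$. ∎

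## 5. Proof of the theorem

Fix $\sigma\in\operatorname{Aut}(\mathbb C)$.

### Part (1)

We may assume $\alpha\ne0$. By Lemma 1(b) and the hypothesis, $W(S)=\mathbb C\,\iota_S$. By Lemma 1(a), $W(\sigma S)=\mathbb C\,\iota_{\sigma S}$. This line is spanned by a rational section. Evaluating at $\sigma\alpha$ gives $\sigma\alpha=\lambda\gamma$, with $\gamma$ rational and $\lambda\in\mathbb C$.

The polarization
$$q(v)=(2\pi i)^{-2k}\int_{X_{p(v)}}v^2\,c_1(L)^{n-2k}$$
is rational on rational vectors. It is defined algebraically on de Rham cohomology, so $q(\sigma v)=\sigma(q(v))$. The Hodge–Riemann relations give $q(\alpha)\ne0$. Hence
$$0\ne q(\alpha)=q(\sigma\alpha)=\lambda^2q(\gamma),$$
and $\lambda^2\in\mathbb Q$. Thus $\alpha$ is weakly absolute.

### Part (2)

By Lemma 1(b) and the hypothesis, every $w\in W(S)$ takes its values in $F$. Put $d=\dim S$. Choose $s\in S$ lying on no other component, so that $\delta(s)=d$.

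*Perturb.* By Lemma 2, the set
$$\{w\in W(S):\delta(w(s))\le d\}$$
is Zariski open in $W(S)$. It is non-empty because it contains $\iota_S$. By Lemma 1(a), the sections $w$ for which $w^\sigma$ is rational form the $\mathbb Q$-span of a $\mathbb C$-basis of $W(S)$, so they are Zariski dense. We can therefore choose $w\in W(S)$ such that
$$\delta(w(s))\le d\qquad\text{and}\qquad w^\sigma\text{ is rational}.$$

*Conjugate.* The values of the morphism $w^\sigma:\sigma S\to F$ are Hodge classes. An irreducible complex variety is not a countable union of proper closed subvarieties, so by (A) these values lie in a single component $S'$. In particular,
$$\sigma(p(S))\subset p(S').\tag{$*$}$$

The irreducible variety $Y=\sigma^{-1}S'$ contains $w(s)$, and $\iota_Y$ is flat by Lemma 1(a). Its germ at $w(s)$ therefore lies in $Z_{w(s)}$. This gives
$$\dim S'=\dim Y\le\delta(w(s))\le d .$$
By the finiteness in (A), both sides of $(*)$ are closed and irreducible, the left has dimension $d$, and the right has dimension at most $d$. Hence
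$$\sigma(p(S))=p(S').$$

*Count.* Since $\sigma$ was arbitrary, (A) shows that $p(S)$ has only countably many conjugates under $\operatorname{Aut}(\mathbb C)$. It is therefore defined over $\overline{\mathbb Q}$, by the following standard argument. In an affine chart over $\mathbb Q$, the polynomials of degree at most $m$ vanishing on $p(S)$ have a unique basis in reduced echelon form. By uniqueness, each coefficient in this basis has countably many conjugates, and so is algebraic. For large $m$, these polynomials generate the ideal of $p(S)$.

Finally, every element of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ extends to an automorphism of $\mathbb C$. Every Galois conjugate of $p(S)$ thus has the form $p(S')$. ∎

**Remark.** The proof needs no geometric origin for $V$. Let $T$ be smooth over $\mathbb Q$. Let $V$ be any polarized integral variation of Hodge structure of weight $2k$ whose associated algebraic bundle, regular singular connection and Hodge filtration are defined over $\mathbb Q$. Then (2) holds with the same proof. So does (1), provided the polarization is defined over $\mathbb Q$ as a form on the bundle.

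## Appendix. The fixed part by the maximum principle

We include a proof of (C) to show that no mixed Hodge theory is hidden in it. The argument is not new: it follows Griffiths and Schmid [S, §7], with the estimates of Sabbah and Schnell [SaS, §§2.3, 3.2].

Every tangent vector to a smooth variety is tangent to a smooth, locally closed algebraic curve. We may therefore work on a smooth connected curve. In a local coordinate $z$, write
$$\nabla_{\partial_z}=D_z+\theta,\qquad \nabla_{\partial_{\bar z}}=D_{\bar z}+\theta^* .$$
Here $D$ preserves the Hodge decomposition and the Hodge metric, $\theta$ has type $(-1,1)$, and $\theta^*$ is its adjoint. Flatness of $\nabla$ gives $[D_{\bar z},\theta]=0$. At a puncture $z=0$, the Schwarz lemma for period maps [S, Corollary 3.17] gives
$$\|\theta\|\le\frac{c}{|z|\log(1/|z|)}$$
for some constant $c$.

Let $w\ne0$ be a global flat section, and put $h=|w|^2>0$. From $D_zw=-\theta w$ and $D_{\bar z}w=-\theta^*w$ we obtain
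$$h_z=-2\langle\theta w,w\rangle=-2\langle w,\theta^*w\rangle,\qquad h_{z\bar z}=2|\theta w|^2+2|\theta^*w|^2 .$$
Cauchy–Schwarz gives $|h_z|^2\le h\,h_{z\bar z}$, so $\log h$ is subharmonic. Also $|\partial_z\log h|\le2\|\theta\|$, so $\log h=O(\log\log(1/|z|))$ at each puncture.

For every $\varepsilon>0$, the function $\log h+\varepsilon\log|z|$ therefore tends to $-\infty$ at the puncture. Apply the maximum principle and let $\varepsilon\to0$. On a small punctured disc, $\log h$ is then bounded above by its maximum on the boundary circle. Hence $\log h$ attains its maximum on the curve, and so is constant.

The formula for $h_{z\bar z}$ now gives $\theta w=\theta^*w=0$, and therefore $Dw=0$. Each of these three equations passes to the Hodge components of $w$, so those components are flat. ∎
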